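# A direct proof of the classification of extending structures for associative algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agore and Militaru classified the algebras containing a given algebra $A$ by systems of six bilinear maps, subject to twelve axioms and taken modulo six transformation formulas. We give a one-page proof with no auxiliary lemmas. The axioms are instances of a single identity, and the transformation formulas are the components of another. The proof works over any commutative ring. We also show that none of the axioms can be dropped, and we prove the accompanying classification of three-dimensional supersolvable algebras directly.

## 1. Introduction

Let $A$ be an algebra and $E$ a vector space containing it. The main theorem of Agore and Militaru [1, Theorem 1.8] classifies the algebra structures on $E$ that have $A$ as a subalgebra. It is stated in full as Theorem 1 below.

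**Known proofs.** The proof in [1] has four stages.

1. The axioms are matched with associativity case by case, with one of the seven cases written out (Theorem 1.2).
2. Every extension is shown to be isomorphic to a "unified product" (Theorem 1.4).
3. Homomorphisms between unified products are described by six equations (M1)–(M6), which mix the two structures, and the bijective homomorphisms are determined (Lemma 1.5).
4. These equations must be solved for the second structure to obtain the transformation formulas. This is left to the reader.

The most streamlined later treatment I know is that of Liu, Wan and Zhou [2, §3], for arbitrary multilinear varieties. They replace stage 2 by a direct identification of data with products, which I also use. They keep stage 3, passing from linear maps to homomorphisms to isomorphisms. Their general theorem leaves the axioms unexpanded and the homomorphism equations unsolved, so stages 1 and 4 are still needed to recover the explicit statement of [1]. The axioms also appear in Das and Mandal [3].

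**What is new.** The contribution is the proof. It never forms the homomorphism equations and solves no equations. Instead it evaluates $g(g^{-1}u*g^{-1}w)$, which involves only one algebra structure and gives the transformation formulas in their final form in three lines. This replaces stages 3 and 4. Stage 1 becomes a substitution into a single identity. Both parts of the theorem follow together, and no result of [1] or any other paper is used. Proposition 2 adds that the axioms are independent.

The underlying principle, that isomorphism classes are orbits under transport of structure, is classical (see Gabriel [4]). Transport along the maps with $v=\mathrm{id}$ below is the twisting studied by Uchino [5], following Drinfeld. Action groupoids are used for the dual extension problem for Lie algebras in [6].

## 2. The theorem

Let $k$ be a commutative ring; in [1] it is a field. Algebras are associative and unital, and subalgebras share the unit. Fix an algebra $A$ and a $k$-module $E=A\oplus V$, with projection $\pi:E\to V$. No finiteness is assumed. In §§2–4, $a,b\in A$ and $x,y,z\in V$.

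Let $\mathrm{Alg}(E,A)$ be the set of algebra structures on $E$ having $A$ as a subalgebra. Let $\mathrm{Extd}(E,A)$ be its quotient by algebra isomorphisms $g$ with $g|_A=\mathrm{id}$. Let $\mathrm{Extd}'(E,A)$ be its quotient by those that also satisfy $\pi g=\pi$.

An *extending datum* $\Omega$ consists of six bilinear maps

$$
\begin{aligned}
&\leftharpoonup\,:A\times V\to A, &&\triangleright:V\times A\to A, &&f:V\times V\to A,\\
&\rightharpoonup\,:A\times V\to V, &&\triangleleft:V\times A\to V, &&\cdot\,:V\times V\to V.
\end{aligned}
$$

It defines a product on $E$:

$$
(a+x)*_\Omega(b+y)=\bigl(ab+a\leftharpoonup y+x\triangleright b+f(x,y)\bigr)+\bigl(a\rightharpoonup y+x\triangleleft b+x\cdot y\bigr).
$$

Let $\mathcal{AE}(A,V)$ be the set of data satisfying

$$
1\leftharpoonup x=0,\qquad 1\rightharpoonup x=x,\qquad x\triangleright 1=0,\qquad x\triangleleft 1=x \tag{N}
$$

and the fourteen identities in the following table. These are the axioms (A1)–(A12) of [1], with terms transposed to remove minus signs. Axiom (A1) consists of (N) and the three bimodule identities.

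| Variables | Identity in $A$ | Identity in $V$ |
|---|---|---|
| $a,b,x$ | (A6) $(ab)\leftharpoonup x=a(b\leftharpoonup x)+a\leftharpoonup(b\rightharpoonup x)$ | (A1) $(ab)\rightharpoonup x=a\rightharpoonup(b\rightharpoonup x)$ |
| $a,x,b$ | (A10) $(a\leftharpoonup x)b+(a\rightharpoonup x)\triangleright b=a(x\triangleright b)+a\leftharpoonup(x\triangleleft b)$ | (A1) $(a\rightharpoonup x)\triangleleft b=a\rightharpoonup(x\triangleleft b)$ |
| $x,a,b$ | (A7) $(x\triangleright a)b+(x\triangleleft a)\triangleright b=x\triangleright(ab)$ | (A1) $(x\triangleleft a)\triangleleft b=x\triangleleft(ab)$ |
| $a,x,y$ | (A5) $(a\leftharpoonup x)\leftharpoonup y+f(a\rightharpoonup x,y)=af(x,y)+a\leftharpoonup(x\cdot y)$ | (A4) $(a\leftharpoonup x)\rightharpoonup y+(a\rightharpoonup x)\cdot y=a\rightharpoonup(x\cdot y)$ |
| $x,a,y$ | (A11) $(x\triangleright a)\leftharpoonup y+f(x\triangleleft a,y)=x\triangleright(a\leftharpoonup y)+f(x,a\rightharpoonup y)$ | (A12) $(x\triangleright a)\rightharpoonup y+(x\triangleleft a)\cdot y=x\triangleleft(a\leftharpoonup y)+x\cdot(a\rightharpoonup y)$ |
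| $x,y,a$ | (A8) $f(x,y)a+(x\cdot y)\triangleright a=x\triangleright(y\triangleright a)+f(x,y\triangleleft a)$ | (A9) $(x\cdot y)\triangleleft a=x\triangleleft(y\triangleright a)+x\cdot(y\triangleleft a)$ |
| $x,y,z$ | (A3) $f(x,y)\leftharpoonup z+f(x\cdot y,z)=x\triangleright f(y,z)+f(x,y\cdot z)$ | (A2) $f(x,y)\rightharpoonup z+(x\cdot y)\cdot z=x\triangleleft f(y,z)+x\cdot(y\cdot z)$ |

For $\Omega\in\mathcal{AE}(A,V)$, the pair $(E,*_\Omega)$ is the *unified product* $A\ltimes V$.

Given a linear map $r:V\to A$ and $v\in\mathrm{GL}(V)$, abbreviate

$$
\bar x=v^{-1}(x),\qquad \bar y=v^{-1}(y),\qquad m=\bar x\cdot\bar y-r(\bar x)\rightharpoonup\bar y-\bar x\triangleleft r(\bar y).
$$

Write $\Omega\equiv\Omega'$ if there is a pair $(r,v)$ such that, for all $a,x,y$,

$$
\begin{aligned}
a\leftharpoonup' x&=a\leftharpoonup\bar x-a\,r(\bar x)+r(a\rightharpoonup\bar x), & a\rightharpoonup' x&=v(a\rightharpoonup\bar x),\\
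x\triangleright' a&=\bar x\triangleright a-r(\bar x)a+r(\bar x\triangleleft a), & x\triangleleft' a&=v(\bar x\triangleleft a),\\
f'(x,y)&=f(\bar x,\bar y)-r(\bar x)\leftharpoonup\bar y-\bar x\triangleright r(\bar y)+r(\bar x)r(\bar y)+r(m), & x\cdot' y&=v(m).
\end{aligned}\tag{T}
$$

Write $\Omega\approx\Omega'$ if this holds with $v=\mathrm{id}$. These are Definitions 1.6 and 1.7 of [1].

**Theorem 1.** *The relations $\equiv$ and $\approx$ are equivalence relations on $\mathcal{AE}(A,V)$, and $\Omega\mapsto *_\Omega$ induces bijections*

$$
\mathcal{AH}^2_A(V,A):=\mathcal{AE}(A,V)/{\equiv}\ \longrightarrow\ \mathrm{Extd}(E,A),
$$

$$
\mathcal{AH}^2(V,A):=\mathcal{AE}(A,V)/{\approx}\ \longrightarrow\ \mathrm{Extd}'(E,A).
$$

## 3. Proof of Theorem 1

Let $*$ be a bilinear product on $E$ extending that of $A$. Write $u*w=\langle u,w\rangle+[u,w]$, with $\langle u,w\rangle\in A$ and $[u,w]\in V$. Since $E=A\oplus V$, giving $*$ is the same as giving the six bilinear maps in the last three columns of this dictionary:

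$$
\begin{array}{c|cccc}
(u,w)&(a,b)&(a,x)&(x,a)&(x,y)\\ \hline
\langle u,w\rangle&ab&a\leftharpoonup x&x\triangleright a&f(x,y)\\
{[u,w]}&0&a\rightharpoonup x&x\triangleleft a&x\cdot y
\end{array}
$$

So $\Omega\mapsto *_\Omega$ is a bijection from extending data to such products.

**The axioms.** Condition (N) says that $1*x=x=x*1$, that is, $1$ is a unit for $*$. The two components of $(u*w)*t=u*(w*t)$ are

$$
\beta(\langle u,w\rangle,t)+\beta([u,w],t)=\beta(u,\langle w,t\rangle)+\beta(u,[w,t]), \tag{1}
$$

where $\beta$ is either bracket. By trilinearity we may take each of $u,w,t$ in $A$ or in $V$. If all three lie in $A$, then (1) holds because $A$ is associative.

The other seven choices are the rows of the table in §2, and the two choices of $\beta$ are its columns. Each entry is (1) rewritten with the dictionary, term by term in the order printed, with zero terms omitted. Hence our bijection restricts to a bijection

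$$
\mathcal{AE}(A,V)\longrightarrow\mathrm{Alg}(E,A). \tag{2}
$$

**The transformation formulas.** Let $G$ be the group of linear automorphisms of $E$ fixing $A$ pointwise. Its elements are exactly the maps

$$
g(a+x)=\bigl(a+r(x)\bigr)+v(x),\qquad r\in\mathrm{Hom}(V,A),\quad v\in\mathrm{GL}(V). \tag{3}
$$

Indeed, $v$ is the automorphism induced on $E/A$. Conversely, (3) has the inverse given by $g^{-1}a=a$ and $g^{-1}x=\bar x-r(\bar x)$. The subgroup $G_0$ defined by $\pi g=\pi$ consists of the maps with $v=\mathrm{id}$.

Put $*=*_\Omega$ and $*'=*_{\Omega'}$. By bilinearity, with the $A$-components in large parentheses,

$$
\begin{aligned}
g^{-1}a*g^{-1}x&=\Bigl(a\leftharpoonup\bar x-a\,r(\bar x)\Bigr)+a\rightharpoonup\bar x,\\
g^{-1}x*g^{-1}a&=\Bigl(\bar x\triangleright a-r(\bar x)a\Bigr)+\bar x\triangleleft a,\\
g^{-1}x*g^{-1}y&=\Bigl(f(\bar x,\bar y)-r(\bar x)\leftharpoonup\bar y-\bar x\triangleright r(\bar y)+r(\bar x)r(\bar y)\Bigr)+m.
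\end{aligned}
$$

Apply $g$ to these three lines using (3). The components of the results are the right sides of the three rows of (T). The left sides of (T) are the components of $a*'x$, $x*'a$ and $x*'y$. Also $a*'b=ab=g(g^{-1}a*g^{-1}b)$ always holds. Therefore (T) says exactly that

$$
u*'w=g(g^{-1}u*g^{-1}w)\qquad\text{for all }u,w\in E,
$$

that is, $g:(E,*)\to(E,*')$ is an isomorphism.

So (2) identifies $\equiv$ with isomorphism by an element of $G$, and $\approx$ with isomorphism by an element of $G_0$. These are equivalence relations because $G$ and $G_0$ are groups. Their quotients are $\mathrm{Extd}(E,A)$ and $\mathrm{Extd}'(E,A)$ by definition. ∎

## 4. Two complements

The Galois group of $(E,*)$ over $A$, meaning the group of algebra automorphisms fixing $A$ pointwise, is the stabilizer of $*$ in $G$. By (3), the group law of $G$ is $(r,v)(r',v')=(r'+rv',vv')$. This gives the embedding of [1, Corollary 2.1] into the semidirect product of $\mathrm{Hom}(V,A)$ and $\mathrm{GL}(V)$.

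The longest check in §3 is reading the table of axioms. No entry of that table is redundant.

**Proposition 2.** *Over any field, each of the fourteen identities fails for some $A$, $V$ and $\Omega$ satisfying (N) and the other thirteen.*

*Proof.* Let $E$ have basis $1,e_1,e_2,e_3,p,s$, with $1$ a unit. Set $e_1*e_2=p$ and $p*e_3=s$, and let all other products of the last five basis vectors be zero. The only nonzero associator of basis vectors is

$$
(e_1*e_2)*e_3-e_1*(e_2*e_3)=s.
$$

Given an entry of the table, divide the basis between $A$ and $V$ as follows. Put $1$ in $A$. Place $e_1,e_2,e_3$ according to the row, and $s$ according to the column. Put $p$ in $A$ if both $e_1$ and $e_2$ are in $A$, and in $V$ otherwise.

At least one $e_i$ lies in $V$, so $p$ and $e_3$ are not both in $A$. Hence $A$ is closed under $*$ and is associative. By (1), exactly the chosen identity fails. ∎

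## 5. Supersolvable algebras of dimension three

Now let $k$ be a field. A three-dimensional algebra is *supersolvable* if it has a two-dimensional subalgebra. The final result of [1], Theorem 3.11, says that every such algebra is isomorphic to a member of a certain list. It is obtained there by computing seven families of extending data and their quotients.

The classical Peirce decomposition avoids those computations and gives a sublist without repetitions. I claim no novelty for the isomorphism types; see [7, 8] for algebras of rank three.

Consider the following algebras with basis $1,x,y$. The first three are named as in [1].

$$
\begin{array}{lllll}
A^0_1: & x^2=0,& y^2=y,& xy=x,& yx=0;\\
A^0_3: & x^2=0,& y^2=0,& xy=0,& yx=0;\\
A^0_4: & x^2=0,& y^2=x,& xy=0,& yx=0;\\
P(\lambda,\mu): & x^2=x,& y^2=\lambda x+\mu y,& xy=y,& yx=y.
\end{array}
$$

They are, respectively, the upper triangular $2\times2$ matrices, $k[x,y]/(x,y)^2$, $k[y]/(y^3)$, and $k\times Q$ with $Q=k[t]/(t^2-\mu t-\lambda)$. In the last case $x=(0,1)$ and $y=(0,t)$. Each has the subalgebra $k+kx$.

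Below, $q$ ranges over $k^\times$ and $\alpha$ over $k$. Let $S$ represent the nonsquares modulo $d\sim q^2d$. In characteristic two, let $T$ represent $k$ modulo $c\sim c+\alpha^2+\alpha$, and let $R$ represent the nonsquares modulo $\delta\sim q^2\delta+\alpha^2$.

**Theorem 3.** *Every three-dimensional supersolvable algebra $E$ is isomorphic to exactly one of $A^0_1$, $A^0_3$, $A^0_4$ and the following algebras:*

- *if $\operatorname{char}k\ne2$: $P(0,0)$, $P(1,0)$, and $P(d,0)$ for $d\in S$;*
- *if $\operatorname{char}k=2$: $P(0,0)$, $P(c,1)$ for $c\in T$, and $P(\delta,0)$ for $\delta\in R$.*

In [1] these are called $A^1_3,A^1_4,B_2(d)$ and $C^1_3,C^1_4(c),D_2(\delta)$, respectively. Thus Theorem 3 implies [1, Theorem 3.11].

*Proof.* Suppose that $E$ has an idempotent $e\ne0,1$, and put $e'=1-e$. Then

$$
E=eEe\oplus e'Ee'\oplus eEe'\oplus e'Ee,
$$

and the first two summands are nonzero. If the last two vanish, then $E\cong k\times Q$ with $\dim Q=2$, so $E$ is some $P(\lambda,\mu)$. Otherwise, after exchanging $e$ and $e'$ if necessary, choose $0\ne x\in e'Ee$. Then $1$, $x$ and $y=e$ form a basis satisfying the relations of $A^0_1$.

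Suppose that $E$ has no such idempotent. We use the standard fact that a finite-dimensional algebra without nontrivial idempotents is local: its radical $J$ is nilpotent and $D=E/J$ is a division algebra [9, §19]. Each $J^i/J^{i+1}$ is a $D$-vector space, so $\dim_kD$ divides $3$. If $D=E$, the two-dimensional subalgebra is a field over which $E$ is a vector space, which is impossible. Hence $D=k$ and $\dim J=2$.

If $J^2=0$, then $E\cong A^0_3$. Otherwise $\dim J^2=1$ and $J^3=0$. For $y\in J\setminus J^2$ we have $J=ky+J^2$, so $J^2=ky^2$ and $E\cong A^0_4$.

Among these algebras, only $A^0_1$ is noncommutative. Only $A^0_3$ and $A^0_4$ are local, and $J^2$ distinguishes them. The algebra $k\times Q$ determines $Q$ up to isomorphism, by uniqueness of the decomposition into indecomposable factors.

It remains to classify $Q$. Its generators are the elements $qt+\alpha$, and passing to such a generator replaces $(\lambda,\mu)$ by

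$$
(q^2\lambda-q\mu\alpha-\alpha^2,\ \ q\mu+2\alpha).
$$

If $\operatorname{char}k\neq2$, we can make $\mu=0$, and the remaining changes are $\lambda\mapsto q^2\lambda$. If $\operatorname{char}k=2$ and $\mu\ne0$, we can make $\mu=1$, and the remaining changes are $\lambda\mapsto\lambda+\alpha+\alpha^2$. If $\operatorname{char}k=2$ and $\mu=0$, then $\mu$ stays zero, and the changes are $\lambda\mapsto q^2\lambda+\alpha^2$. These give the stated representatives. ∎
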